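\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{A sharp directional threshold for the Nash--Kuiper theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the isometric immersions of Nash and Kuiper can be along a single family of curves, in codimension one and in every dimension. For every $\beta<1$, any short immersion of an $n$-dimensional domain or torus into $\R^{n+1}$ is a uniform limit of $C^1$ isometric immersions that are $C^{1,\beta}$ along a prescribed coordinate direction. If one pure second derivative is required to be continuous, this fails for every metric. Moreover, closed manifolds of positive curvature are then rigid, and flat tori have no isometric immersion at all. Nothing beyond $C^1$ is assumed in the other directions. Rigidity follows from a regularity theorem: where the normal curvature in one direction is continuous and nonzero, a $C^1$ isometric immersion is $C^{1,\alpha}$ for all $\alpha<1$.
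\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$. A $C^1$ map $u:M\to\R^{n+1}$ is an isometric immersion if, in local coordinates,
\begin{equation}\label{e:iso}
\partial_iu\cdot\partial_ju=g_{ij},\qquad 1\le i,j\le n .
\end{equation}
By the theorem of Nash and Kuiper \cite{Nash,Kuiper}, every immersion which is \emph{short}, meaning that $Du^tDu\le g$, is a uniform limit of solutions of \eqref{e:iso}. Solutions of class $C^2$ behave in the opposite way. A flat torus admits none, and a closed manifold of positive curvature admits at most one up to rigid motions. A central problem is to find out how much regularity it takes to pass from one regime to the other.

This is usually asked in the scale $C^{1,\alpha}$, which treats all directions alike. Here we measure regularity along one family of curves and assume only $C^1$ across it. In this scale we find the exact threshold.

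\subsection{Flexibility and rigidity: known results}
Borisov announced, and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} proved, that the Nash--Kuiper theorem holds locally in $C^{1,\alpha}$ for $\alpha<1/(1+n^2+n)$. The exponent was raised to $1/5$ for surfaces in \cite{DIS}, to $1/(1+n^2-n)$ by Cao, Hirsch and Inauen \cite{CHI}, and to $1/(2n-1)$ by Inauen \cite{Inauen}.

On the other side, Borisov proved that closed surfaces of positive curvature are rigid in $C^{1,\alpha}$ for $\alpha>2/3$; see \cite{CDS} for a short proof and references. There are related theorems for flat surfaces \cite{DP}, for flat $W^{2,2}$ hypersurfaces \cite{LP}, and for surfaces in $C^1\cap W^{5/3,3}$ \cite{NN}. All of them assume at least $2/3$ of a derivative of $Du$ in every direction. The critical exponent in $C^{1,\alpha}$ is unknown; the value $1/2$ has been suggested \cite{Gromov}.

\subsection{Statement of the results}
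Our first result says that almost two derivatives in one direction are compatible with flexibility. We write $\T^n=\R^n/2\pi\mathbb Z^n$.

\begin{theorem}[Flexibility]\label{t:flex}
Let $M$ be $\T^n$ or the closure of a smooth bounded domain in $\R^n$, with a smooth metric $g$. Let $0<\alpha\le\beta<1$ satisfy
\begin{equation}\label{e:exponents}
(n^2-n)\,\frac{\alpha}{1+\alpha}<\frac{1-\beta}{1+\beta}.
\end{equation}
Then every short immersion $\underline u\in C^1(M,\R^{n+1})$ is a uniform limit of isometric immersions $u\in C^{1,\alpha}(M,\R^{n+1})$ with
\begin{equation}\label{e:beta}
\sup_{x,\ t\ne0}\frac{|\partial_1u(x+te_1)-\partial_1u(x)|}{|t|^\beta}<\infty .
\end{equation}
\end{theorem}

Every $\beta<1$ is allowed if $\alpha$ is small. For $\alpha=\beta$, condition \eqref{e:exponents} gives the exponent of \cite{CHI}.

We say that $u$ is \emph{$C^2$ in one direction} near a point if there is a smooth chart around that point in which $\partial_1^2u$ exists and is continuous. The coordinate curves need not be geodesics, and the charts at different points need not be related. Our main result is that this one derivative forces rigidity.

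\begin{theorem}[Rigidity]\label{t:rigid}
Let $u:(M,g)\to\R^{n+1}$ be a $C^1$ isometric immersion.
\begin{enumerate}
\item[(i)] Suppose that $|u-z|$ has a local maximum $\rho$ at an interior point $x_0$, for some $z\in\R^{n+1}$. If $u$ is $C^2$ in one direction near $x_0$, then some sectional curvature of $g$ at $x_0$ is at least $\rho^{-2}$.
\item[(ii)] Suppose that $M$ is closed and connected, with positive sectional curvature. Then any two $C^1$ isometric immersions which are $C^2$ in one direction outside a finite set differ by an isometry of $\R^{n+1}$.
\end{enumerate}
\end{theorem}

For instance, a $C^1$ isometric immersion of the round sphere is the standard one as soon as its second derivative along the meridians is continuous away from the poles. The two theorems together give the threshold.

\begin{corollary}\label{c:threshold}
Let $(M,g)$ be as in Theorem \ref{t:flex}. The Nash--Kuiper theorem holds for immersions satisfying \eqref{e:beta}, for every $\beta<1$. It fails for immersions with continuous $\partial_1^2u$. A flat torus has $C^1$ isometric immersions into $\R^{n+1}$ of the first kind, and none of the second.
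\end{corollary}

Indeed, take an immersion $\underline u$ for which $|\underline u|$ has a strict interior local maximum, and scale it down. By (i), no isometric immersion with continuous $\partial_1^2u$ is uniformly close to it.

Theorem \ref{t:rigid} rests on the following local statement, which needs no hypothesis on the curvature of $g$.

\begin{theorem}[Regularity]\label{t:reg}
Let $u$ be a $C^1$ isometric immersion of a smooth metric on an open subset of $\R^n$ into $\R^{n+1}$, with unit normal $\zeta$. If $\partial_1^2u$ is continuous, then $u\in C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$ on the set $\{\partial_1^2u\cdot\zeta\neq0\}$.
\end{theorem}

\begin{remark}
These results do not determine the critical exponent in the isotropic scale $C^{1,\alpha}$. We also leave open the borderline case in which $\partial_1^2u$ is bounded but not continuous.
\end{remark}

\subsection{Main ideas}
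\subsubsection{Rigidity}
Consider the model equation $\det D^2v=0$ in the $(s,t)$-plane, with $v=s^2/2+f$ and $f$ periodic. Multiplying by $f$ and integrating by parts gives
\begin{equation}\label{e:model}
\int\Big(1+\frac32f_{ss}\Big)f_t^2=0 .
\end{equation}
The only second derivative left is $f_{ss}$. The identity therefore makes sense in our class, and it is coercive when $v_{ss}$ is close to a nonzero constant.

We apply a version of \eqref{e:model} to the difference between $u$ and its mollification across the curves. This gives $Du$ a fractional derivative in $L^2$. We then average the Gauss equation over boxes whose shape is adapted to the local oscillation of $Du$, which raises the order to any number below one, in every $L^p$. Finally, the normal curvature cannot vanish where the hypersurface touches an enclosing sphere. Theorem \ref{t:reg} thus applies at the points needed in the classical global arguments.

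\subsubsection{Flexibility}
The iterative integration by parts of \cite{CHI} reduces the first row of the metric deficit by a large factor at almost no cost in frequency. In \cite{CHI} this is used to shorten an isotropic stage. We use it to make the first row decay much faster than the other entries. The expensive corrugations have phases independent of $x_1$, so they hardly affect $\partial_1^2u$. After each stage we rescale $x_1$ and the other variables by different factors, which restores the initial configuration.

\subsection{Structure of the paper}
Section \ref{s:prelim} contains the preliminaries. Theorem \ref{t:reg} is proved in Section \ref{s:reg} and Theorem \ref{t:rigid} in Section \ref{s:rigid}. Section \ref{s:stage} constructs the anisotropic stage, which is iterated in Section \ref{s:flex}.

\subsection{Notation}
We write $\Sym$ for the symmetric matrices, $\sym B=\frac12(B+B^t)$ and $a\odot b=\sym(a\otimes b)$. The $C^k$ norm is $\|\cdot\|_k$. Mollifiers are smooth, even, nonnegative and supported in the unit ball. Constants may change from line to line.

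\section{Preliminaries}\label{s:prelim}

\subsection{Functions with one second derivative}
Write $x=(s,y)$ with $s=x_1$ and $y=(x_2,\dots,x_n)$.

\begin{lemma}\label{l:interp}
Let $f$ and $f_{ss}$ be continuous and bounded on a box $B$. On compact subsets of $B$,
\begin{equation}\label{e:landau}
|f_s|^2\le C\|f\|_0\big(\|f_{ss}\|_0+\|f\|_0\big).
\end{equation}
Moreover, for $0\le\chi\in C_c^\infty(B)$ and $2\le p<\infty$,
\begin{equation}\label{e:GN}
\|\chi f_s\|_{L^{2p}}^2\le C(p)\|f_{ss}\|_0\|\chi^2f\|_{L^p}+C(p,\chi)\|f\|_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is Landau's inequality on the lines $y=\mathrm{const}$. For the second, integrate by parts in $s$:
\[
\int|\chi f_s|^{2p}\le C\int\chi^2|f||f_{ss}||\chi f_s|^{2p-2}+C\int|\chi_s||f||\chi f_s|^{2p-1}.
\]
Then apply the inequalities of H\"older and Young.
\end{proof}

\begin{lemma}\label{l:gamma}
Let $u\in C^1$ solve \eqref{e:iso}, with $u_{ss}$ continuous. Then for $j\ge2$,
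\[
u_{ss}\cdot\partial_ju=\Gamma_j:=\partial_sg_{1j}-\tfrac12\partial_jg_{11}.
\]
\end{lemma}

\begin{proof}
Let $\Delta f=f(\cdot+he_j)-f$. Then
\[
\partial_s(u_s\cdot\Delta u)=u_{ss}\cdot\Delta u+\tfrac12\Delta g_{11}-\tfrac12|\Delta u_s|^2 .
\]
Locally $\Delta u=O(h)$ and $\Delta u_{ss}=o(1)$, so $|\Delta u_s|^2=o(h)$ by \eqref{e:landau}. Divide by $h$ and let $h\to0$ in the sense of distributions.
\end{proof}

\subsection{Decomposition and integration by parts}
Let $m=n(n-1)/2$. Put $\nu_1=e_1$ and $\nu_j=e_1+e_j$ for $2\le j\le n$. Let $\nu_{n+1},\dots,\nu_{n+m}$ be the vectors $e_j$ with $j\geq 2$ and $e_j+e_l$ with $2\le j<l$. The matrices $\nu_i\otimes\nu_i$ form a basis of $\Sym$. Those with $i>n$ span the space $\mathcal V$ of symmetric matrices with vanishing first row. Let $L_i$ be the dual basis and $H_0=\sum_i\nu_i\otimes\nu_i$. Fix $r>0$ such that $L_i(H)\ge1/2$ whenever $|H-H_0|\le3r$.

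The next two lemmas are \cite[Lemma 2.2 and Proposition 2.4]{CHI} in a different normalization. The first adapts an idea of K\"all\'en \cite{Kallen}. We recall the short proofs.

\begin{lemma}\label{l:picard}
Let $J\in\N$, and let $H$ satisfy $|H-H_0|\le3r$ and $\|H\|_k\le C_k$ for all $k$. If $\Lambda$ is large, there are functions $a_i\ge1/2$ with $\|a_i\|_k\le C$ and
\[
H=\sum_{i=1}^{n+m}a_i^2\,\nu_i\otimes\nu_i+\sum_{i=1}^n\Lambda^{-2i}\nabla a_i\otimes\nabla a_i+O(\Lambda^{-J}).
\]
The constants and the lower bound for $\Lambda$ depend on $H$ only through the $C_k$.
\end{lemma}

\begin{proof}
Start from $a=0$ and iterate the map
\[
a\mapsto\Big(L_i\Big(H-\sum_{l\le n}\Lambda^{-2l}\nabla a_l\otimes\nabla a_l\Big)^{1/2}\Big)_i .
\]
By induction, the $j$-th and $(j+1)$-st iterates differ by $O(\Lambda^{-2j})$ in every $C^k$ norm. Stop after $J$ iterations.
\end{proof}

We write $G\equiv G'$ if $G-G'=2\sym Dw$ for a vector field $w$. In all cases below, $w$ is given by an explicit local formula.

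\begin{lemma}\label{l:ibp}
Let $i\le n$, $J\in\N$ and $\lambda\ge\mu\ge1$. Let $\gamma$ be smooth and $2\pi$-periodic with mean zero, and let $G$ be a symmetric matrix field with $\|G\|_k\le C_k\mu^k$ for all $k$. Then
\[
\gamma(\lambda\nu_i\cdot x)\,G\equiv F+O\big((\mu/\lambda)^J\big),
\]
where $F$ takes values in $\mathcal V$ and $\|F\|_k\le C\lambda^k$.
\end{lemma}

\begin{proof}
Since $\nu_i\cdot e_1\ne0$, we have $G=b\odot\nu_i+G'$ with $G'\in\mathcal V$, where $b$ and $G'$ depend linearly on $G$. Let $\gamma^1$ be the primitive of $\gamma$ with mean zero. Then
\[
\gamma G=\sym D(\lambda^{-1}\gamma^1b)+\gamma G'-\lambda^{-1}\gamma^1\sym Db .
\]
The last term has the same form as $\gamma G$ and is smaller by a factor $\mu/\lambda$. Repeat $J$ times.
\end{proof}

\section{Proof of Theorem \ref{t:reg}}\label{s:reg}

\subsection{Setting}
Put $A=u_{ss}$, $q_j=\partial_ju$ and $q=(q_2,\dots,q_n)$. In this section the indices $i,j,l$ run from $2$ to $n$. Fix a point $x_0$ with $A\cdot\zeta\ne0$, and mark values at $x_0$ by a superscript $0$. Thus
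\begin{equation}\label{e:basis}
A^0,\ u_s^0,\ q_2^0,\dots,q_n^0\quad\text{is a basis of }\R^{n+1}.
\end{equation}
Let $\eta>0$ be small, and choose a box $B$ around $x_0$ on which
\[
|A-A^0|+|Du-Du^0|\le\eta .
\]
Let $\chi\in C_c^\infty(B,[0,1])$ equal $1$ near $x_0$, and put $\phi=\chi^2$. We consider scales $\tau\le\tau_0\le\eta$, where $\tau_0$ is so small that the $10\sqrt{\tau_0}$-neighbourhood of $\operatorname{supp}\chi$ lies in $B$. Pointwise estimates are understood on $\operatorname{supp}\chi$.

Two kinds of constants occur. Those written $C$ or $O(\cdot)$ depend only on $n$, the basis \eqref{e:basis} and the exponents in use. Those written $C'$ or $O'(\cdot)$ may also depend on $g,\eta,\chi$ and $\tau_0$. None depends on $\tau$.

Let $f^\tau$ be the convolution of $f$ \emph{in the variable $y$ only} with a mollifier $\varphi_\tau$ at scale $\tau$. Set $U=u-u^\tau$ and $U_j=\partial_jU$, and define, for $2\le p<\infty$,
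\begin{align*}
\Theta_\tau(s,y)^2&=\fint_{|h|<\tau}|q(s,y+h)-q(s,y)|^2\,dh,\\
\omega_p(\tau)&=\sup_{|h|\le\tau}\|(\phi q)(\cdot,\cdot+h)-\phi q\|_{L^p}.
\end{align*}
We have $\partial_s^2q^\tau=\nabla_yA^\tau$. Together with \eqref{e:landau}, this gives
\begin{equation}\label{e:point}
\begin{gathered}
|\nabla_yU|+\tau|\nabla_yq^\tau|\le C\Theta_\tau\le C\eta,\qquad
\tau^{-1}|U|+|U_{ss}|+\tau|\partial_s^2q^\tau|\le C\eta,\\
|U_s|+\tau|\partial_sq^\tau|\le C'\sqrt\tau .
\end{gathered}
\end{equation}
Since $\varphi$ is even, $U(s,y)=-\int\varphi_\tau(h)\int_0^1\big(q(s,y+th)-q(s,y)\big)h\,dt\,dh$. Minkowski's inequality therefore yields
\begin{equation}\label{e:Lp}
\|\phi\Theta_\tau\|_{L^p}+\tau^{-1}\|\phi U\|_{L^p}\le C\omega_p(\tau)+C'\tau .
\end{equation}
The mixed derivative $\partial_sq^\tau$ also sees the coarser scales. We collect them in
\[
S_p(\tau)=\Big(\sum_{k\ge0,\ 2^k\tau\le\tau_0}\big(2^{-k}\omega_p(2^k\tau)\big)^{1/2}\Big)^2\ \ge\ \omega_p(\tau).
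\]
By \eqref{e:GN}, \eqref{e:point} and \eqref{e:Lp}, $\|\chi\partial_s(q^{t/2}-q^t)\|^2_{L^{2p}}\le C\eta\,\omega_p(t)/t+C'$. We sum the square roots over $t=2^k\tau$, and we also apply \eqref{e:GN} to $U$. The result is
\begin{equation}\label{e:mixed}
\tau^{-1}\|\chi U_s\|_{L^{2p}}^2+\tau\|\chi\partial_sq^\tau\|_{L^{2p}}^2\le C\eta S_p(\tau)+C'\tau\log^2\tau .
\end{equation}
Finally, if $\sigma<1$ and $f(t)/t^\sigma$ is nonincreasing, then
\begin{equation}\label{e:S}
\omega_p\le f\ \text{ on }[\tau,\tau_0]\quad\Longrightarrow\quad S_p(\tau)\le C(\sigma)f(\tau).
\end{equation}

\subsection{A first fractional derivative}

\begin{proposition}\label{p:L2}
If $\eta$ is small enough, then $\omega_2(\tau)\le C'\tau^{1/4}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e:L2claim}
\|\phi\nabla_yU\|_{L^2}\le C\sqrt\eta\,S_2(\tau)+C'\tau^{1/4},
\end{equation}
by estimating the scalar products of $U_j$ with the basis \eqref{e:basis}.

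The functions $q_i\cdot q_j$, $u_s\cdot q_j$ and $A\cdot q_j$ are smooth, by \eqref{e:iso} and Lemma \ref{l:gamma}. Each therefore differs from its mollification by $O'(\tau)$. The mollification of the product differs from the product of the mollifications by $O(\Theta_\tau^2)$ in the first case, and by $O(\eta\Theta_\tau)$ in the other two. Hence
\begin{align}
q_i^\tau\cdot U_j+q_j^\tau\cdot U_i&=O(\Theta_\tau^2)+O'(\tau),\label{e:a}\\
u_s\cdot U_j+U_s\cdot q_j^\tau&=O(\eta\Theta_\tau)+O'(\tau),\label{e:b}\\
A\cdot U_j+U_{ss}\cdot q_j^\tau&=O(\eta\Theta_\tau)+O'(\tau).\label{e:c}
\end{align}

{\it Step 1. Tangential components.}
By \eqref{e:a}, the symmetric $y$-gradient of the field $(\phi\,q_i^0\cdot U)_i$ is $O(\eta\phi\Theta_\tau)+O'(\tau)$. We apply Korn's inequality for compactly supported fields on each slice $s=\mathrm{const}$. For the direction $u_s^0$ we use \eqref{e:b} and \eqref{e:point}. This gives
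\[
\|\phi\,q_i^0\cdot U_j\|_{L^2}+\|\phi\,u_s^0\cdot U_j\|_{L^2}\le C\eta\,\omega_2(\tau)+C'\sqrt\tau .
\]

{\it Step 2. The transversal component.}
Fix $j$, and put $w=\phi\,A^0\cdot U$ and $z=\phi\,q_j^\tau\cdot U$. By \eqref{e:c} and \eqref{e:point}, the function $e=\partial_jw+z_{ss}$ satisfies
\[
|e|\le C\phi\big(\eta\Theta_\tau+|U_s||\partial_sq^\tau|+\eta|U|/\tau\big)+C'\sqrt\tau .
\]
So $\|e\|_{L^2}\le C\eta S_2(\tau)+C'\sqrt\tau$, by \eqref{e:Lp} and \eqref{e:mixed}. Both $w$ and $z$ belong to $C_c^1$ and have a continuous second derivative in $s$. Thus $\int\partial_jw\,z_{ss}=-\int w_{ss}\,\partial_jz$, as one sees by mollifying. We obtain the analogue of \eqref{e:model}:
\[
\int(\partial_jw)^2=\int e\,\partial_jw+\int w_{ss}\,\partial_jz .
\]
In the last integral the first factor is small, and the second is quadratic by \eqref{e:a} with $i=j$:
\[
|w_{ss}|\le C\eta\phi+C'\sqrt\tau,\qquad
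|\partial_jz|\le C\phi\big(\Theta_\tau^2+\Theta_\tau|U|/\tau\big)+C'\tau .
\]
By \eqref{e:Lp}, that integral is at most $C\eta\,\omega_2(\tau)^2+C'\sqrt\tau$. Therefore $\|\partial_jw\|_{L^2}\le C\sqrt\eta\,S_2(\tau)+C'\tau^{1/4}$, and \eqref{e:L2claim} follows.

{\it Step 3. Iteration.}
Let $0<\theta<1$. Writing $\phi q=\phi\nabla_yU+\phi q^\tau$, we find
\[
\omega_2(\theta\tau)\le2\|\phi\nabla_yU\|_{L^2}+\theta\tau\|\nabla_y(\phi q^\tau)\|_{L^2}
\le C(\sqrt\eta+\theta)S_2(\tau)+C'\tau^{1/4}.
\]
Suppose that $\omega_2(t)\le bt^{1/4}$ on $[\tau,\tau_0]$. By \eqref{e:S},
\[
\omega_2(\theta\tau)\le\big(C(\sqrt\eta+\theta)b+C'\big)\tau^{1/4}.
\]
Choose $\theta$, and then $\eta$, so that $C(\sqrt\eta+\theta)\le\frac12\theta^{1/4}$. For large $b$ the right side is then at most $b(\theta\tau)^{1/4}$, and the hypothesis holds on $[\theta\tau_0,\tau_0]$. By induction it holds on $(0,\tau_0]$.
\end{proof}

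\subsection{Almost one derivative}

\begin{proposition}\label{p:Lp}
Let $2<p<\infty$ and $1/2<\sigma<1$. If $\eta$ is small enough, then
\begin{equation}\label{e:besov}
\|\phi(Du-Du^\tau)\|_{L^p}+\tau\|D(\phi Du^\tau)\|_{L^p}\le C'\tau^\sigma .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. A pointwise estimate.}
Define
\[
X(s,y)^2=\sup_{0<d\le2\sqrt\tau}\fint_{-d}^d\Theta_\tau(s+t,y)^2\,dt,\qquad Y=|\partial_sq^\tau| .
\]
Let $\psi$ be one of the kernels $\varphi$ or $y_l\varphi$, and let $\psi_\tau=\tau^{1-n}\psi(\cdot/\tau)$. We claim that
\begin{equation}\label{e:key}
\tau|\nabla_y(q*\psi_\tau)|\le C\sqrt\eta\,X+C\tau Y^2+C'\tau .
\end{equation}
Fix $x\in\operatorname{supp}\chi$, evaluate $X$ and $Y$ there, and define $d$ by
\[
d^2=\eta^{-1/2}\,\tau(X+\tau).
\]
Then $\tau\le d\le2\sqrt\tau$. Introduce the constant vectors $c_1=u_s^0$ and $c_j=q_j^\tau(x)$, and put $P_a=\partial_au-c_a$ for $1\le a\le n$. Note that $|P_a|\le C\eta$. Let $V$ be the quadratic mean of $(P_2,\dots,P_n)$ over $x+(-d,d)\times B_\tau$. Taylor's formula for $q^\tau$ in $s$ and \eqref{e:point} give
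\begin{equation}\label{e:V}
V\le CX+dY+C\eta d^2/\tau\le C(X+\tau)+dY .
\end{equation}

Put $G_{ab}=g_{ab}-P_a\cdot P_b$ and $G_l=\Gamma_l-(A-A^0)\cdot P_l$. By \eqref{e:iso} and Lemma \ref{l:gamma},
\[
G_{ab}=c_a\cdot c_b+c_a\cdot P_b+c_b\cdot P_a,\qquad G_l=A\cdot c_l+A^0\cdot P_l .
\]
The right sides are affine in $u$ with constant coefficients. We may thus differentiate in the sense of distributions, and obtain
\begin{align*}
2c_a\cdot\partial_jq_l&=\partial_jG_{al}+\partial_lG_{aj}-\partial_aG_{jl},\\
2A^0\cdot\partial_jq_l&=\partial_jG_l+\partial_lG_j-\partial_s^2G_{jl}.
\end{align*}
Let $\langle\cdot\rangle$ denote convolution with $\varrho_d(s)\psi_\tau(y)$, where $\varrho$ is a mollifier on $\R$. Apply it to these identities and evaluate at $x$. Since $A^0,c_1,\dots,c_n$ is close to the basis \eqref{e:basis}, we get
\[
|\nabla_y\langle q\rangle(x)|\le C\eta V/\tau+CV^2/d^2+C' .
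\]
Moreover $|\partial_s^2\nabla_y(q*\psi_\tau)|=|\nabla_y^2(A*\psi_\tau)|\le C\eta/\tau^2$. As $\varrho$ is even, $\nabla_y(q*\psi_\tau)$ differs from $\nabla_y\langle q\rangle$ by at most $C\eta d^2/\tau^2$. Hence
\[
\tau|\nabla_y(q*\psi_\tau)(x)|\le C\big(\eta V+\tau V^2/d^2+\eta d^2/\tau\big)+C'\tau .
\]
Now \eqref{e:key} follows from \eqref{e:V}, the choice of $d$, and $\eta dY\le\eta^2d^2/\tau+\tau Y^2$.

{\it Step 2. Integration.}
Since $\phi=\chi^2$, we have $\phi(x)\le2\phi(x')+C'\tau$ for $|x-x'|\le2\sqrt\tau$. The Hardy--Littlewood inequality in $L^{p/2}(ds)$ and \eqref{e:Lp} therefore give $\|\phi X\|_{L^p}\le C\omega_p(\tau)+C'\tau$. With \eqref{e:key} and \eqref{e:mixed}, we arrive at
\[
\tau\|\phi\nabla_y(q*\psi_\tau)\|_{L^p}\le E(\tau):=C\sqrt\eta\,S_p(\tau)+C'\tau\log^2\tau .
\]
Next, $\partial_\tau q^\tau=-\sum_l\partial_l\big(q*(y_l\varphi)_\tau\big)$. Consequently
\begin{equation}\label{e:closed}
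\omega_p(\tau)+\|\phi(q-q^\tau)\|_{L^p}+\tau\|\phi\nabla_yq^\tau\|_{L^p}
\le C\int_0^\tau E(t)\frac{dt}t+CE(\tau)+C'\tau .
\end{equation}

{\it Step 3. Conclusion.}
Since $q$ is bounded, Proposition \ref{p:L2} gives $\omega_p(\tau)\le C'\tau^{1/(2p)}$. Thus, for each $\epsilon>0$, the number
\[
b_\epsilon=\sup_{0<\tau\le\tau_0}\frac{\omega_p(\tau)}{\tau^\sigma+\epsilon\tau^{1/(2p)}}
\]
is finite. By \eqref{e:S} and \eqref{e:closed}, $b_\epsilon\le C\sqrt\eta\,b_\epsilon+C'$, with constants independent of $\epsilon$. For small $\eta$ we absorb the first term and let $\epsilon\to0$. This shows that $S_p(\tau)\le C'\tau^\sigma$. Now \eqref{e:besov} follows from \eqref{e:closed}, \eqref{e:mixed} and the boundedness of $A^\tau$.
\end{proof}

By \eqref{e:besov}, $\phi Du$ belongs to the Besov space $B^\sigma_{p,\infty}(\R^n)$, which embeds in $C^{0,\sigma-n/p}$ when $\sigma p>n$. We may take $\sigma$ close to $1$ and $p$ large, and $x_0$ was an arbitrary point with $A\cdot\zeta\neq0$. This proves Theorem \ref{t:reg}. \qed

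\section{Proof of Theorem \ref{t:rigid}}\label{s:rigid}

Let $\mathcal R$ be the largest open set on which $u\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. In a chart inside $\mathcal R$, let $u^\epsilon$ be the mollification of $u$ in all variables. Denote its metric, Christoffel symbols, normal and second fundamental form by $g^\epsilon,\Gamma^\epsilon,\zeta^\epsilon,\II^\epsilon$. We write $O(\epsilon^{\gamma-})$ for a quantity which is $O(\epsilon^{\gamma'})$ for every $\gamma'<\gamma$. By the quadratic estimate \cite[Proposition 1.6]{CDS}, locally
\begin{equation}\label{e:quad}
\|g^\epsilon-g\|_1=O(\epsilon^{1-}),\qquad\|D^2u^\epsilon\|_0=O(\epsilon^{0-}).
\end{equation}

\subsection{The curvature bound}
We prove (i). Choose a chart centred at $x_0$ in which $u_{ss}$ is continuous. The vector $\zeta(0)=(z-u(0))/\rho$ is a unit normal, and the height $v=(u-u(0))\cdot\zeta(0)$ satisfies $2\rho v\ge|u-u(0)|^2$ near $0$. So for any $0<a<1/\rho$,
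\begin{equation}\label{e:touch}
v(x)\ge\tfrac a2\,g_{ij}(0)x_ix_j\quad\text{near }0,\qquad k:=v_{ss}(0)\ge a\,g_{11}(0)>0 .
\end{equation}
By Theorem \ref{t:reg}, $0\in\mathcal R$. We restrict all functions to the plane of $(s,t)=(x_1,x_2)$. Let $R=R_{1212}(0)$ and $\mathsf g=(g_{11}g_{22}-g_{12}^2)(0)$, so that $R/\mathsf g$ is the sectional curvature of this plane. It suffices to show that $R\ge a^2\mathsf g$.

Let $\tau\to0$ and $\epsilon=\tau^2$. For the smooth map $u^\epsilon$,
\[
u^\epsilon_{ss}\cdot u^\epsilon_{tt}-|u^\epsilon_{st}|^2=\partial_s\partial_tg^\epsilon_{12}-\tfrac12\partial_s^2g^\epsilon_{22}-\tfrac12\partial_t^2g^\epsilon_{11}.
\]
On $|x|\le\sqrt\tau$ we have $|\II^\epsilon||\zeta^\epsilon-\zeta(0)|=o(1)$. The component of $\partial_i\partial_ju^\epsilon$ orthogonal to $\zeta(0)$ is therefore $\Gamma_{ij}^l(0)\partial_lu(0)+o(1)$ there. Together with \eqref{e:quad}, this gives
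\begin{equation}\label{e:det}
\det D^2v^\epsilon=R+o(1)+\operatorname{div}Z,\qquad Z=O(\tau^{2-}).
\end{equation}

Near $0$ the function $v$ is uniformly convex in $s$. Taking minima over a small fixed interval, define
\[
\mu(t)=\min_sv(s,t),\qquad v^*(c,t)=\min_s\big(v^\epsilon(s,t)-cs\big).
\]
For $|c|,|t|\le\tau$ the second minimum is attained where $v^\epsilon_s=c$, at a point with $s=O(\tau^{1-})$. This partial Legendre transform satisfies
\[
v^*_{cc}=-\frac1{v^\epsilon_{ss}}=-\frac1k+o(1),\qquad
v^*_{tt}=\frac{\det D^2v^\epsilon}{v^\epsilon_{ss}},\qquad
v^*(0,t)=\mu(t)+o(\tau^2).
\]
Let $\varrho$ be a mollifier on $\R$, and put $b=\int t^2\varrho$ and $I(\tau)=\int\mu(\tau t)\varrho(t)\,dt$. Let $\vartheta\in C_c^\infty(\R)$ solve $\vartheta''=\varrho-2\varrho(2\,\cdot)$, so that $\int\vartheta=3b/8$. Since $\varrho$ is even and $\int\vartheta''=0$,
\begin{align*}
I(\tau)-I(\tau/2)+o(\tau^2)&=\iint\varrho(c/\tau)\vartheta(t/\tau)\,v^*_{tt}\,dc\,dt\\
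&=\iint\varrho(v^\epsilon_s/\tau)\vartheta(t/\tau)\det D^2v^\epsilon\,ds\,dt
=\frac{3bR}{8k}\tau^2+o(\tau^2).
\end{align*}
In the last step we used \eqref{e:det}. The test function has support of area $O(\tau^2)$ and gradient $O(\tau^{-1-})$, so $\operatorname{div}Z$ contributes only $O(\tau^{3-})$.

Summing over dyadic scales gives $I(\tau)=\frac{bR}{2k}\tau^2+o(\tau^2)$. On the other hand, \eqref{e:touch} gives $\mu(t)\ge a\mathsf g\,t^2/(2g_{11}(0))$. Hence $R\ge ka\mathsf g/g_{11}(0)\ge a^2\mathsf g$. This proves (i).

\subsection{Convex surfaces}
We turn to (ii), and let $\Sigma$ be the finite exceptional set. Consider the support function $\mathsf h(e)=\max_Mu\cdot e$. By Alexandrov's theorem, it is twice differentiable at almost every unit vector $e$. For such $e$, let $x$ be a maximum point. Then there is $\rho>0$ such that, for all unit vectors $e'$,
\[
\mathsf h(e')\le u(x)\cdot e'+\tfrac\rho2|e'-e|^2=(u(x)-\rho e)\cdot e'+\rho .
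\]
So $u(M)$ lies in a ball whose boundary contains $u(x)$. Since $e=\pm\zeta(x)$, we have $x\notin\Sigma$ after discarding finitely many $e$. As in \eqref{e:touch}, it follows that $x\in\mathcal R$. In particular $\mathcal R\neq\emptyset$, in every dimension.

Let $n=2$. By \cite[Corollary 1.9]{CDS}, a $C^{1,\alpha}$ isometric immersion of a smooth positively curved surface with $\alpha>2/3$ is locally a uniformly convex surface of class $C^2$. Thus on $\mathcal R$ the outward normal is a $C^1$ map whose Jacobian is the Gauss curvature $K_g$. Let $\mathcal C\subset M$ be the closed set mapped to the boundary of the convex hull of $u(M)$. We have just seen that the normal image of $\mathcal C\cap\mathcal R$ has full measure. By the area formula and Gauss--Bonnet,
\[
4\pi\le\int_{\mathcal C\cap\mathcal R}K_g\le\int_MK_g\le4\pi .
\]
Hence $\mathcal C=M$. By invariance of domain, $u$ is a covering of the boundary of the convex hull, and so a homeomorphism onto it. Pogorelov's theorem \cite{Pogorelov} states that an isometry between closed convex surfaces extends to an isometry of $\R^3$. This proves (ii) for $n=2$.

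\subsection{Convex hypersurfaces}
Let $n\ge3$. We first show that $u$ is smooth on $\mathcal R$. Multiplication is continuous from $C^{-1/4}\times C^{1/2}$ to $C^{-1/4}$. So $\II^\epsilon=D^2u^\epsilon\cdot\zeta^\epsilon$ converges locally in $C^{-1/4}$ to a distribution $\II$, and the covariant Hessian of $u$ is $\II\,\zeta$. By \eqref{e:quad}, $\II$ solves the Codazzi equations of $g$.

For constant vectors $X,Y$ in the chart, let $\theta^\epsilon_X=\II^\epsilon(X,\cdot)$. Let $\Omega_{XY}$ be the curvature two-form of $g$. The Gauss equation for $u^\epsilon$ and \eqref{e:quad} give
\[
\theta_X^\epsilon\wedge\theta_Y^\epsilon=\Omega_{XY}+d\xi^\epsilon+O(\epsilon^{1-}),
\]
where $\xi^\epsilon=O(\epsilon^{1-})$ is a difference of connection forms. The Codazzi equations for $u^\epsilon$ give $d\theta^\epsilon_X=O(\epsilon^{0-})$. Taking the wedge product with $\theta_X^\epsilon$, we get
\[
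\theta_X^\epsilon\wedge\Omega_{XY}=d(\theta_X^\epsilon\wedge\xi^\epsilon)+O(\epsilon^{1-}).
\]
In the limit,
\begin{equation}\label{e:constraint}
\II(X,\cdot)\wedge\Omega_{XY}=0\qquad\text{for all }X,Y .
\end{equation}

The Codazzi equations and the first derivatives of \eqref{e:constraint} form a linear first order system for $\II$ with smooth coefficients. Its symbol at any covector $\xi\neq0$ is injective. Indeed, the kernel of the Codazzi symbol is spanned by $\xi\otimes\xi$. If $\xi\otimes\xi$ satisfied \eqref{e:constraint}, then $\xi\wedge\Omega_{XY}$ would vanish whenever $\xi(X)\ne0$, and so for all $X,Y$. Every plane in $\ker\xi$ would then have curvature zero, contrary to the hypothesis. By elliptic regularity $\II$ is smooth, and hence so is $u$.

On $\mathcal R$ the products $\kappa_i\kappa_j$ of distinct principal curvatures are sectional curvatures. From $\kappa_i^2=(\kappa_i\kappa_j)(\kappa_i\kappa_l)/(\kappa_j\kappa_l)$ we see that $\II$ is definite, with $|\kappa_i|\ge c(g)>0$. In a chart where $u_{ss}$ is continuous, the bound $|u_{ss}\cdot\zeta|\ge c\,g_{11}$ extends to the closure of $\mathcal R$. By Theorem \ref{t:reg}, the nonempty open set $\mathcal R\setminus\Sigma$ is therefore closed in $M\setminus\Sigma$.

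Thus $u$ is smooth on the connected manifold $M\setminus\Sigma$, and $\II$ has rank $n\ge3$. By the Beez--Killing theorem \cite{KN}, such an immersion is determined by $g$ up to an isometry of $\R^{n+1}$. This completes the proof. \qed

\section{Iteration Propositions}\label{s:stage}

We work on $\T^n$; domains are discussed at the end of Section \ref{s:flex}. Fix rational numbers $\ell\ge1$ and $0<\kappa<1/4$, and an integer $J>n\ell/\kappa$. Let $K$ be large, and put
\[
L=K^\ell,\qquad\Lambda=L^{1/J}.
\]
We take $K$ to be a sufficiently divisible power of an integer. All frequencies below are then integers, and all functions are periodic in the original variables.

\subsection{Adding the primitive metrics}

\begin{proposition}\label{p:model}
Let $H,Q$ be symmetric matrix fields with $|H-H_0|\le3r$ and $\|H\|_k+\|Q\|_k\le C_k$ for all $k$. If $K$ is large, depending on $\ell,\kappa,J$ and the $C_k$, there are a function $v$ and a vector field $w$ such that
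\[
\nabla v\otimes\nabla v+2\sym Dw-2vQ=H+\mathcal E,
\]
where $\|v\|_2+\|w\|_2\le C(K)$ and
\begin{align}
|\mathcal Ee_1|&\le K^\kappa L^{-1},&|\mathcal E|&\le K^{\kappa-1},\label{e:E}\\
|D^2v\,e_1|&\le K^\kappa,&|D^2v|&\le K^{\kappa+m-1}L .\label{e:v}
\end{align}
\end{proposition}

\begin{proof}
Put $\lambda_i=\Lambda^i$ for $0\le i\le n$, and $\lambda_{n+i}=LK^{i-1}$ for $1\le i\le m$. We take $v=\sum_{i=1}^{n+m}v_i$, where
\[
v_i=\sqrt2\,\lambda_i^{-1}b_i\sin\theta_i,\qquad\theta_i=\lambda_i\nu_i\cdot x,
\]
and the amplitudes $b_i$ are chosen below. Let $Q_i=Q+\sum_{j<i}D^2v_j$. Since $\nabla v_i\odot\nabla v_j\equiv-v_iD^2v_j$, a direct computation gives
\begin{equation}\label{e:expand}
\nabla v\otimes\nabla v-2vQ\equiv\sum_i\big(b_i^2\,\nu_i\otimes\nu_i+\lambda_i^{-2}\nabla b_i\otimes\nabla b_i+\mathcal O_i\big),
\end{equation}
with the oscillatory terms
\[
\mathcal O_i=\frac{\sin2\theta_i}{\lambda_i}\,b_i\,\nu_i\odot\nabla b_i-\frac{\cos2\theta_i}{\lambda_i^2}\nabla b_i\otimes\nabla b_i-\frac{2\sqrt2\sin\theta_i}{\lambda_i}\,b_iQ_i .
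\]

{\it Step 1. The first $n$ perturbations.}
Let $a_i$ be given by Lemma \ref{l:picard}, and take $b_i=a_i$ for $i\le n$. Then $\|Q_i\|_k\le C\lambda_{i-1}^{k+1}$. Lemma \ref{l:ibp}, applied to each term of $\Lambda\mathcal O_i$ with $\mu=\lambda_{i-1}$, yields
\[
\sum_{i\le n}\mathcal O_i\equiv F+O(L^{-1}),\qquad F\in\mathcal V,\qquad\|F\|_k\le C\Lambda^{nk-1}.
\]

{\it Step 2. The remaining perturbations.}
For $i>n$ take $b_i=(a_i^2-L_i(F))^{1/2}$, which cancels $F$ in \eqref{e:expand}. These amplitudes are well defined for large $K$, and $\|b_i\|_k\le C\Lambda^{nk}$. We are left with
\[
\mathcal E=\sum_{i>n}\big(\lambda_i^{-2}\nabla b_i\otimes\nabla b_i+\mathcal O_i\big)+O(L^{-1}).
\]
For $i>n$ we have $\nu_i\cdot e_1=0$ and $\lambda_i\ge L\ge\Lambda^n$. Hence $|D^2v_i\,e_1|\le C\Lambda^n$ and $|D^2v_i|\le C\lambda_i$ for all $i$. It follows that $|Q_ie_1|\le C\Lambda^n$ and $|Q_i|\le C\lambda_{i-1}$, and so
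\[
|\mathcal Ee_1|\le C\Lambda^n/L,\qquad|\mathcal E|\le C\Lambda^n/K .
\]
Since $C\Lambda^n\le K^\kappa$ for large $K$, this proves \eqref{e:E} and \eqref{e:v}. The bound on $w$ follows from its explicit construction.
\end{proof}

\subsection{The anisotropic stage}
A stage has parameters $0<\delta_1\le\delta_2=\dots=\delta_n$ and $h>0$, subject to
\begin{equation}\label{e:param}
h\le\delta_1\delta_2^{1/2},\qquad\mu_i:=\delta_i^{1/2}/h\in\N .
\end{equation}
For a matrix $G$, with scalar or vector entries, we write $[G]_{ij}=(\delta_i\delta_j)^{-1/2}G_{ij}$. The parameters of the next stage are
\[
\delta_1^+=K^{2\kappa}L^{-1}\delta_1,\qquad\delta_2^+=K^{2\kappa-1}\delta_2,\qquad h^+=K^{-m}L^{-1}h .
\]
They again satisfy $\delta_1^+\le\delta_2^+$ and \eqref{e:param}, with
\begin{equation}\label{e:mu}
\mu_1^+=K^{\kappa+m+\ell/2}\mu_1,\qquad\mu_2^+=K^{\kappa+m+\ell-1/2}\mu_2 .
\end{equation}

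\begin{proposition}[Stage]\label{p:stage}
There are $K$ and $\delta_*>0$ with the following property. Let $\delta_2\le\delta_*$, and let $u$ be a smooth map with
\begin{equation}\label{e:state}
\big|[g-Du^tDu]-H_0\big|\le r,\qquad h\,\big|[D^2u]\big|\le1 .
\end{equation}
Then there is a smooth map $u^+$ which satisfies \eqref{e:state} with the new parameters, and
\begin{equation}\label{e:incr}
|u^+-u|\le C(K)h,\qquad|\partial_i(u^+-u)|\le C(K)\delta_i^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. Rescaling and mollification.}
We use the variables $\xi_i=\mu_ix_i$, and keep the symbols $\partial_i$ and $D$ for derivatives in $x$. By \eqref{e:state}, $|\nabla_\xi\partial_iu|\le C\delta_i^{1/2}$ and $|\nabla_\xi^2u|\le Ch$. Let $\bar u,\bar g$ be the mollifications of $u,g$ in $\xi$ at a small scale $\rho=\rho(n)$. Then
\[
|\bar u-u|\le Ch,\qquad|\partial_i(\bar u-u)|+|\nabla_\xi^k\partial_i\bar u|\le C_k\delta_i^{1/2}\quad(k\ge1).
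\]
By \eqref{e:param}, $|[g-\bar g]|\le C\mu_1^{-2}\delta_1^{-1}\le C\delta_2$. For small $\delta_*$, the map $\bar u$ is an immersion with metric close to $g$. Let $\zeta$ be its normal and $T_j$ the columns of $D\bar u(D\bar u^tD\bar u)^{-1}$. These fields are bounded, and their $\xi$-derivatives of positive order are $O(\delta_2^{1/2})$. Define
\[
H^+_{ij}=(\delta_i^+\delta_j^+)^{1/2}(H_0)_{ij},\qquad
H=[\bar g-D\bar u^tD\bar u-H^+],\qquad Q=h\,[D^2\bar u\cdot\zeta].
\]
The commutator estimate \cite[Lemma 2.1]{CDS}, applied to each entry of $Du^tDu$, gives
\[
|H-H_0|\le r+C\rho^2+CK^{2\kappa-1}\le3r
\]
for small $\rho$ and large $K$. All $\xi$-derivatives of $H$ and $Q$ are bounded independently of $K$ and of the stage parameters. We can therefore fix $K$ and apply Proposition \ref{p:model} in the variable $\xi$.

{\it Step 2. The perturbation.}
Set $u^+=\bar u+P$, where
\[
P=h\Big(v\,\zeta+\sum_j\delta_j^{1/2}w_jT_j\Big).
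\]
This is an anisotropic form of the ansatz in \cite{CHI,IL}. Since $\partial_i=\mu_i\partial_{\xi_i}$, we have
\begin{gather*}
\partial_iP=\delta_i^{1/2}\big(\partial_{\xi_i}v\,\zeta+O_K(\delta_2^{1/2})\big),\qquad
h\,[D^2P]=\nabla_\xi^2v\,\zeta+O_K(\delta_2^{1/2}),\\
\partial_j(\partial_i\bar u\cdot P)=(\delta_i\delta_j)^{1/2}\partial_{\xi_j}w_i,\qquad
[D^2\bar u\cdot P]=vQ+O_K(\delta_2^{1/2}).
\end{gather*}
In particular \eqref{e:incr} holds. Using $\partial_i\bar u\cdot\partial_jP=\partial_j(\partial_i\bar u\cdot P)-\partial_i\partial_j\bar u\cdot P$, we also obtain
\begin{equation}\label{e:newerror}
[g-(Du^+)^tDu^+-H^+]=-\mathcal E+O_K(\delta_2^{1/2}).
\end{equation}

{\it Step 3. Conclusion.}
Passing to the new parameters divides the entries of $[G]$ by
\[
K^{2\kappa}L^{-1},\qquad K^{2\kappa}(KL)^{-1/2},\qquad K^{2\kappa-1},
\]
according as two, one or none of the indices equal $1$. Since $L\ge K$, \eqref{e:E} shows that the error \eqref{e:newerror} becomes at most $CK^{-\kappa}+C(K)\delta_2^{1/2}$. Likewise, by \eqref{e:v} and $h^+=K^{-m}L^{-1}h$, the new value of $h^+|[D^2u^+]|$ is at most $CK^{-\kappa}+C(K)\delta_2^{1/2}$. So \eqref{e:state} holds for $u^+$, if $K$ was fixed large enough and $\delta_*$ is then chosen small.
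\end{proof}

\section{Proof of Theorem \ref{t:flex}}\label{s:flex}

\subsection{Choice of parameters}
Recall that $2m=n^2-n$. Condition \eqref{e:exponents} says that
\[
\frac{2m\beta}{1-\beta}<\frac12\Big(\frac1\alpha+1-2m\Big).
\]
Together with $\alpha\le\beta$, it also gives $\alpha<1/(1+2m)$, so the right side exceeds $1$. Choose a rational $\ell\ge1$ strictly between the two sides. Then, for a small rational $\kappa>0$,
\begin{equation}\label{e:ratios}
\beta\big(\kappa+m+\tfrac\ell2\big)<\tfrac\ell2-\kappa,\qquad
\alpha\big(\kappa+m+\ell-\tfrac12\big)<\tfrac12-\kappa .
\end{equation}
Let $K$ and $\delta_*$ be given by Proposition \ref{p:stage}.

\subsection{Initial short immersion}
After mollifying and scaling, we may assume that $\underline u$ is smooth and strictly short. Choose $\delta\le\delta_*$ so that it is still strictly short for $g-\delta H_0$. Given $\epsilon>0$, apply the Nash--Kuiper theorem to this metric and mollify. We get a smooth $u_0$ with
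\[
\|u_0-\underline u\|_0<\epsilon/2,\qquad|g-Du_0^tDu_0-\delta H_0|\le r\delta .
\]
Take $\delta_1=\delta_2=\delta$. Then \eqref{e:param} and \eqref{e:state} hold for all sufficiently small $h$ with $\delta^{1/2}/h\in\N$.

\subsection{Convergence}
Iterating Proposition \ref{p:stage} gives maps $u_q$ with parameters $\delta_{i,q}$, $\mu_{i,q}$ and $h_q$, all geometric sequences in $q$. By \eqref{e:state} and \eqref{e:incr}, the increments $f_q=u_{q+1}-u_q$ satisfy
\[
|f_q|\le Ch_q,\qquad|\partial_if_q|\le C\delta_{i,q}^{1/2},\qquad|\partial_j\partial_if_q|\le C\delta_{i,q}^{1/2}\mu_{j,q},
\]
with $C=C(K)$. By interpolation, the $C^{1,\alpha}$ norm of $f_q$ is at most $C\delta_{2,q}^{1/2}\mu_{2,q}^\alpha$, and its seminorm \eqref{e:beta} is at most $C\delta_{1,q}^{1/2}\mu_{1,q}^\beta$. Both are summable, by \eqref{e:mu} and \eqref{e:ratios}.

Hence $u_q$ converges in $C^{1,\alpha}$ to a map $u$ satisfying \eqref{e:beta}. It is isometric by \eqref{e:state}. Finally, $\|u-u_0\|_0\le Ch<\epsilon/2$ if the initial value $h$ is small.

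If $M$ is the closure of a domain, first extend $g$ and the strictly short immersion $\underline u$ to a neighbourhood of $M$. All operations in a stage are local, except for the mollification, which shrinks the neighbourhood by at most $1/\mu_{1,q}$. The sum of these losses is arbitrarily small for small $h$, so the same proof applies. \qed

\end{document}
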